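\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\lmin}{\underline{\ell}}
\newcommand{\lmax}{\overline{\ell}}

\begin{document}

\title{Wave propagation on infinite random trees\\ without large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan, Hu and Terlov found the asymptotic speed of the FKPP equation on symmetric random metric trees, for reaction rates above a threshold. Their argument rests on a quenched large deviations principle for a multi-skewed Brownian motion. We give a short proof of their theorem, for the same reaction rates and with the same formula for the speed. It uses one explicit family of solutions of the linearized equation. A real member of the family bounds the solution from above, and the imaginary part of a nearby complex member bounds it from below. The random tree is controlled by Birkhoff's theorem alone, so independence can be relaxed to stationarity and ergodicity.
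\end{abstract}

\textit{Keywords}: FKPP equation, random metric tree, asymptotic speed, Feynman--Kac formula, complex Lyapunov exponent.

\textit{2020 Mathematics Subject Classification}: 35K57, 35R02, 60J60, 60K37.

\tableofcontents

\section{Introduction}

The FKPP equation \cite{Fisher,KPP}
\begin{equation}\label{eq:FKPP}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\beta u(1-u),\qquad \beta>0,
\end{equation}
describes a population that diffuses, reproduces and saturates. On the real line, an initially localized population invades at speed $\sqrt{2\beta}$. For random media on the line, G\"artner and Freidlin \cite{GF,Freidlin} expressed the speed through a Lyapunov exponent. Their method combines the Feynman--Kac formula with a large deviations principle (LDP).

Fan, Hu and Terlov \cite{FHT} carried this method over to metric trees whose degrees $d_n$ and edge lengths $\ell_n$ are random and depend only on the generation $n$. They project Brownian motion on the tree to a multi-skewed Brownian motion, study the exponential moments of its hitting times, prove an LDP for these times and another for the process, and then deduce the existence of a front.

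\medskip
\noindent\textbf{Our results.}
We prove their theorem without any of these steps. Let $T_0$ be the time at which Brownian motion on the tree hits the root, and let $x_1$ be a vertex of the first generation. Write $E_x$ for expectation over the motion and $\bE$ for expectation over the tree. Put
\begin{equation}\label{eq:gamma}
\gamma(\lambda)=-\frac{\bE\ln E_{x_1}\big[e^{-\lambda T_0};\,T_0<\infty\big]}{\bE\ell_0}\quad(\lambda\ge0),
\qquad
\beta_*=\frac{\gamma(0)}{\gamma'(0+)} .
\end{equation}
We shall see that $0\le\beta_*<\infty$.

\medskip
\noindent\textbf{Main Result.}
\textit{Let $\beta>\beta_*$. On almost every tree, a nontrivial solution of \eqref{eq:FKPP} with initial condition of bounded support spreads at the asymptotic speed
\begin{equation}\label{eq:speed}
c^*=\inf_{\lambda>0}\frac{\lambda+\beta}{\gamma(\lambda)} .
\end{equation}
One has $c^*\le\sqrt{2\beta}$, with equality exactly when the tree is a line.}

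\medskip
The precise statements are Theorems \ref{thm:wave} and \ref{thm:formula}. They contain the main result of \cite{FHT}, namely Theorems 6 and 7 there, whose threshold $\beta_c$ is at least $\beta_*$; see Remark \ref{rem:compare}. No result of \cite{FHT} is used.

Here is the idea. For $\re\lambda>0$, the linearization of \eqref{eq:FKPP} has an explicit solution $e^{(\lambda+\beta)t}w_\lambda(|x|)$ away from the root, where $|x|$ is the distance to the root. At the minimizer $\lambda^*$ of \eqref{eq:speed}, this solution gives the upper bound. At $\lambda=\lambda^*+i\varepsilon$ it oscillates, and a single arch of its imaginary part is a compactly supported barrier. The first order condition at $\lambda^*$ says that, for small $\varepsilon$, the arch moves at a speed close to $c^*$ while its height changes at an exponential rate close to zero.

On a random tree the height is known only up to a factor $e^{o(t)}$. We therefore damp the arch by $e^{-\delta t}$, which keeps it small enough for the linearization to apply. This gives $u\ge be^{-2\delta t}$ behind the front, with $\delta$ as small as we like. The reaction turns such a bound into convergence to $1$.

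\medskip
\noindent\textbf{Discussion.}
Several ingredients are borrowed. Oscillating exponentials as lower barriers go back to Aronson and Weinberger \cite{AW}. Complex exponents are used in periodic media by Berestycki, Hamel and Nadin \cite{BHN} and recently in \cite{Hu}, and for a road--field model in \cite{BRR}. The continuation of a Lyapunov exponent to complex parameters, with a rotation number as its imaginary part, is familiar from Johnson and Moser \cite{JM}. The function $w_\lambda$ and the M\"obius maps of Section \ref{sec:aux} appear, for real $\lambda$, in \cite{FHT}. Contracting such maps in a hyperbolic metric is standard in spectral theory; see \cite{FHS}. The stopping argument in Lemma \ref{lem:lower} is a simplified form of Freidlin's \cite[Chapter VII]{Freidlin}, which is also used in \cite{NX,FHT}. Our contribution is Lemma \ref{lem:key}, where the damped complex barrier replaces the LDP. We know of no earlier use of such a barrier in a random medium.

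On the line, Berestycki and Nadin \cite{BN} recover the G\"artner--Freidlin speed by homogenization and generalized principal eigenvalues, for uniformly continuous coefficients. Guan, He, Hu and Yang \cite{GHHY} extend the LDP method to all reaction rates for a bounded random drift. For deterministic trees, see Hoffman and Holzer \cite{HH} in the discrete case, and Punzo and Tesei \cite{PT} for bounds on the speed in the metric case. Like \cite{FHT}, we leave aside small reaction rates: nothing is claimed for $\beta\le\beta_*$.

\medskip
\noindent\textbf{Paper outline.}
Section \ref{sec:prelim} sets up the tree and the equation. Section \ref{sec:aux} constructs $w_\lambda$ and finds its exponential rate. Section \ref{sec:wave} proves that the front moves at speed $c^*$. Section \ref{sec:formula} expresses $c^*$ through the degrees and lengths and estimates the slow down.

\section{Preliminaries}\label{sec:prelim}

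\subsection{The random tree and its Brownian motion}

\begin{definition}[symmetric tree]
Given integers $(d_n)_{n\ge0}$ with $d_0=2$ and positive numbers $(\ell_n)_{n\ge0}$, let $\T$ be the rooted metric tree whose vertices of generation $n$ have degree $d_n$, and whose edges from generation $n$ to generation $n+1$ have length $\ell_n$. Generation $n$ lies at distance $z_n=\ell_0+\dots+\ell_{n-1}$ from the root.
\end{definition}

\begin{assumption}[bounded ergodic environment]\label{ass:tree}
There are constants $\overline d,\lmin,\lmax$ such that $2\le d_n\le\overline d$ and $0<\lmin\le\ell_n\le\lmax$ for all $n$. Under $\bP$, the sequence $(\ell_n,d_{n+1})_{n\ge0}$ is stationary and ergodic.
\end{assumption}

This holds throughout the paper. It includes the setting of \cite{FHT}, where the degrees and the lengths form two independent i.i.d.\ sequences.

Brownian motion $B$ on $\T$ is the continuous strong Markov process with generator $\frac12\,d^2/dx^2$ on the edges and the \emph{gluing condition} at the vertices: the outward derivatives sum to zero. Let $T_y=\inf\{s\ge0:|B_s|=y\}$. We use three standard facts about Brownian motion on a metric graph with bounded degrees and with edge lengths bounded below. See \cite{Sturm,Haeseler} for the first and \cite{FS} for the others.
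\begin{itemize}
\item[(B1)] $B$ has infinite lifetime and a strictly positive transition density that is jointly continuous for $t>0$. In particular, $E_xg(B_t)$ is continuous in $(t,x)\in(0,\infty)\times\T$ for bounded Borel $g$.
\item[(B2)] (Dynkin's formula.) Let $\lambda\in\mathbb C$. Suppose that $f$ is continuous, solves $\frac12f''=\lambda f$ on the edges, and satisfies the gluing condition except possibly at the root. Then $E_x[e^{-\lambda\tau}f(B_\tau)]=f(x)$ for every bounded stopping time $\tau\le T_0$ up to which $B$ stays in a fixed bounded set.
\item[(B3)] If $B$ starts at a vertex, its distance from that vertex is a reflected Brownian motion until it reaches $\lmin$. The time this takes has mean $\lmin^2$.
\end{itemize}

\subsection{The FKPP equation on the tree}

Let $u_0:\T\to[0,1]$ be Borel, of bounded support, and positive on a set of positive length. It need not be symmetric. As in \cite{FHT}, the solution of \eqref{eq:FKPP} with gluing conditions is understood in the generalized sense of \cite[Chapter V]{Freidlin}. It is the measurable function $u:[0,\infty)\times\T\to[0,1]$ with
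\begin{equation}\label{eq:solution}
u(t,x)=E_x\Big[u_0(B_t)\exp\Big\{\beta\int_0^t\big(1-u(t-s,B_s)\big)\,ds\Big\}\Big].
\end{equation}

\begin{lemma}\label{lem:FK}
For every stopping time $\tau\le t$,
\begin{equation}\label{eq:FK}
u(t,x)=E_x\Big[u(t-\tau,B_\tau)\exp\Big\{\beta\int_0^\tau\big(1-u(t-s,B_s)\big)\,ds\Big\}\Big].
\end{equation}
The function $u$ is continuous and strictly positive on $(0,\infty)\times\T$.
\end{lemma}

\begin{proof}
The strong Markov property turns \eqref{eq:solution} into \eqref{eq:FK}. The exponential factor lies between $1$ and $e^{\beta\tau}$. Hence $u(t,x)\ge E_xu_0(B_t)>0$, and for $0<t_1<t$,
\[
|u(t,x)-E_xu(t_1,B_{t-t_1})|\le e^{\beta(t-t_1)}-1 .
\]
By (B1) this expectation is continuous in $(t,x)$ for $t>t_1$. Taking $t_1$ just below a given time proves continuity at that time.
\end{proof}

\section{Construction of the auxiliary function}\label{sec:aux}

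In this section $\lambda$ lies in $\mathbb H=\{\re\lambda>0\}$, and $k=\sqrt{2\lambda}$ is the root with $\re k>0$.

\subsection{Results for a fixed tree}

Put
\[
q_n=e^{-2k\ell_n},\qquad \zeta_n=1-\frac2{d_n},\qquad
\Phi_n(r)=\frac{\zeta_n+q_nr}{1+\zeta_nq_nr}.
\]
Then $|q_n|\le\overline q:=e^{-2\lmin\re k}<1$ and $0\le\zeta_n\le\overline\zeta:=1-2/\overline d<1$. Define $\overline r<1$ by $\artanh\overline r=\artanh\overline\zeta+\artanh\overline q$.

\begin{lemma}\label{lem:r}
For $n\ge0$, the limit $r_n=\lim_{N\to\infty}\Phi_{n+1}\circ\dots\circ\Phi_N(1)$ exists and is holomorphic in $\lambda\in\mathbb H$. It satisfies $|r_n|\le\overline r$ and $r_n=\Phi_{n+1}(r_{n+1})$. For real $\lambda$ it lies in $[0,1)$.
\end{lemma}

\begin{proof}
Give the unit disc the hyperbolic metric $|dr|/(1-|r|^2)$, in which $r$ is at distance $\artanh|r|$ from $0$. The map $\Phi_n$ is multiplication by $q_n$, followed by an isometry that sends $0$ to $\zeta_n$. By the triangle inequality, $\Phi_n$ maps the closed unit disc into $\{|r|\le\overline r\}$. It is a $\overline q$-contraction, since $|q_n|/(1-|q_nr|^2)\le\overline q/(1-|r|^2)$. So the $N$th approximant is within distance $2\overline q^{\,N-n-1}\artanh\overline r$ of all later ones, and the approximants converge locally uniformly in $\lambda$. For real $\lambda$, each $\Phi_n$ preserves $[0,1]$.
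\end{proof}

For $z_n\le y<z_{n+1}$ set $Q(y)=r_ne^{-2k(z_{n+1}-y)}$, and for $y\ge0$ define
\begin{equation}\label{eq:w}
p_\lambda(y)=k\,\frac{1+Q(y)}{1-Q(y)},\qquad
W_\lambda(y)=\int_0^yp_\lambda(y')\,dy',\qquad
w_\lambda(y)=e^{-W_\lambda(y)} .
\end{equation}
The function $p_\lambda(y)$ is holomorphic in $\lambda$, and $|p_\lambda|\le2|k|/(1-\overline r)$. This bound is the same for all $y$ and all trees, and is locally uniform in $\lambda$.

\begin{proposition}\label{prop:w}
For $\lambda\in\mathbb H$, the function $f(x)=w_\lambda(|x|)$ satisfies the hypotheses of \textup{(B2)}. For real $\lambda>0$ and $0\le y\le|x|$,
\begin{equation}\label{eq:laplace}
E_x\big[e^{-\lambda T_y};\,T_y<\infty\big]=w_\lambda(|x|)/w_\lambda(y).
\end{equation}
\end{proposition}

\begin{proof}
Inside an edge $Q'=2kQ$. Thus $p_\lambda'=4k^2Q/(1-Q)^2=p_\lambda^2-k^2$, and $w_\lambda''=(p_\lambda^2-p_\lambda')w_\lambda=2\lambda w_\lambda$. At generation $n\ge1$ the gluing condition reads $p_\lambda(z_n-)=(d_n-1)p_\lambda(z_n+)$. It holds because $Q(z_n-)=r_{n-1}=\Phi_n(r_n)$, $Q(z_n+)=q_nr_n$, and
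\[
\frac{1+\Phi_n(r)}{1-\Phi_n(r)}=\frac{1+\zeta_n}{1-\zeta_n}\cdot\frac{1+q_nr}{1-q_nr}=(d_n-1)\,\frac{1+q_nr}{1-q_nr}.
\]
For real $\lambda$ we have $p_\lambda>0$, so $0<w_\lambda\le1$. Apply (B2) with $\tau=T_y\wedge T_N\wedge N$ and let $N\to\infty$ to get \eqref{eq:laplace}.
\end{proof}

\subsection{Results for a random tree}

Put $m_-=\bE\ln(d_1/2)/\bE\ell_0$ and $m_+=\bE\ln(d_1-1)/\bE\ell_0$.

\begin{proposition}\label{prop:gamma}
The function $\gamma$ in \eqref{eq:gamma} has the following properties.
\begin{itemize}
\item[(1)] It extends holomorphically from $(0,\infty)$ to $\mathbb H$, and $\bP$-almost surely
\begin{equation}\label{eq:ergodic}
\lim_{y\to\infty}W_\lambda(y)/y=\gamma(\lambda)\qquad\text{for all }\lambda\in\mathbb H .
\end{equation}
\item[(2)] For $\lambda>0$,
\begin{equation}\label{eq:explicit}
\gamma(\lambda)=k+\frac1{\bE\ell_0}\,\bE\ln\frac{1-q_0r_0}{1-r_0}
\qquad\text{and}\qquad k+m_-\le\gamma(\lambda)\le k+m_+ .
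\end{equation}
\item[(3)] It is continuous and concave on $[0,\infty)$, with $\gamma'(0+)\in(0,\infty]$. In particular $0\le\beta_*<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:laplace}, $\gamma(\lambda)=\bE W_\lambda(z_1)/\bE\ell_0$ for $\lambda>0$. The right side is holomorphic on $\mathbb H$, by the bound on $p_\lambda$. The increment $W_\lambda(z_{n+1})-W_\lambda(z_n)$ is a fixed bounded function of $(\ell_j,d_{j+1})_{j\ge n}$. So Birkhoff's theorem gives $W_\lambda(z_n)/n\to\bE W_\lambda(z_1)$ and $z_n/n\to\bE\ell_0$ almost surely. Since $p_\lambda$ is bounded, \eqref{eq:ergodic} follows for a countable dense set of $\lambda$. It extends to all of $\mathbb H$, because the holomorphic functions $\lambda\mapsto W_\lambda(y)/y$ are locally uniformly bounded, hence equicontinuous.

(2) On the first edge $p_\lambda=k-(\ln(1-Q))'$, and integration gives the formula. By stationarity we may replace $1-q_0r_0$ in it by $1-q_1r_1$. Since $r_0=\Phi_1(r_1)$ and $0\le q_1r_1\le1$,
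\[
\frac{1-q_1r_1}{1-r_0}=\frac{1+\zeta_1q_1r_1}{1-\zeta_1}\in\Big[\frac{d_1}2,\;d_1-1\Big].
\]

(3) Continuity at $0$ is monotone convergence, and concavity is H\"older's inequality. By (2), $\gamma$ is nonnegative and tends to $+\infty$, so $\gamma'(0+)>0$.
\end{proof}

\section{From the auxiliary function to wave propagation}\label{sec:wave}

From now on $\beta>\beta_*$, and $c^*$ is given by \eqref{eq:speed}.

\begin{lemma}\label{lem:min}
The infimum in \eqref{eq:speed} is attained at some $\lambda^*>0$, and
\begin{equation}\label{eq:critical}
c^*\gamma(\lambda^*)=\lambda^*+\beta,\qquad c^*\gamma'(\lambda^*)=1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:explicit}, $F(\lambda)=(\lambda+\beta)/\gamma(\lambda)$ tends to infinity as $\lambda\to\infty$. If $\gamma(0)=0$, it also does so as $\lambda\to0$. If $\gamma(0)>0$, then $F(\lambda)<F(0)$ for small $\lambda>0$, because $\beta\gamma'(0+)>\gamma(0)$. In both cases $F$ has a minimizer $\lambda^*>0$. The equations $F(\lambda^*)=c^*$ and $F'(\lambda^*)=0$ give \eqref{eq:critical}.
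\end{proof}

\begin{theorem}[wavefront propagation]\label{thm:wave}
Let $\beta>\beta_*$. For $\bP$-almost every tree and every initial condition as in Section \ref{sec:prelim},
\begin{align}
\lim_{t\to\infty}\ \sup_{|x|\ge ct}u(t,x)&=0\qquad\text{for all }c>c^*,\label{eq:upper}\\
\lim_{t\to\infty}\ \inf_{|x|\le ct}u(t,x)&=1\qquad\text{for all }0\le c<c^*.\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
Fix, for the rest of this section, a tree for which \eqref{eq:ergodic} holds. The two limits are Lemmas \ref{lem:upper} and \ref{lem:lower}. The second of these relies on Lemma \ref{lem:key}, which is proved last.
\end{proof}

\begin{lemma}\label{lem:upper}
The limit \eqref{eq:upper} holds.
\end{lemma}

\begin{proof}
Let $u_0$ vanish outside $\{|x|\le y_0\}$. For $|x|\ge y_0$, \eqref{eq:solution}, Markov's inequality and \eqref{eq:laplace} give
\[
u(t,x)\le e^{\beta t}P_x(T_{y_0}\le t)\le e^{(\lambda^*+\beta)t}\,w_{\lambda^*}(|x|)/w_{\lambda^*}(y_0).
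\]
For $|x|\ge ct$, \eqref{eq:critical} and \eqref{eq:ergodic} bound the logarithm of the right side by $-(1-c^*/c)\gamma(\lambda^*)|x|+o(|x|)$, which tends to $-\infty$.
\end{proof}

\begin{lemma}\label{lem:lower}
The limit \eqref{eq:lower} holds.
\end{lemma}

\begin{proof}
Fix $h\in(0,1)$ and $c'\in(c,c^*)$. Choose $\kappa>0$, and then $\delta>0$, so small that
\[
\kappa<(c'-c)\lmin^2/\,\lmax,\qquad c'<(1-\kappa)(c^*-\delta),\qquad 2\delta<\beta(1-h)\kappa .
\]
Apply \eqref{eq:FK} with $\tau=\kappa t\wedge\inf\{s:u(t-s,B_s)\ge h\}$. If $u(t-\tau,B_\tau)\ge h$, the quantity under the expectation is at least $h$. Otherwise $\tau=\kappa t$ and $u<h$ along the path. If in addition $|B_{\kappa t}|\le c't$, then Lemma \ref{lem:key} shows that this quantity is at least $be^{-2\delta t}e^{\beta(1-h)\kappa t}$, which exceeds $h$ for large $t$. Thus, for large $t$ and all $x$,
\[
u(t,x)\ge h\,P_x(|B_{\kappa t}|\le c't).
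\]

To go from $\{|x|\le ct\}$ to $\{|x|>c't\}$, the motion must pass from one generation to the next at least $N=\lfloor(c'-c)t/\lmax\rfloor-1$ times. By (B3) and the strong Markov property, this takes at least the sum of $N$ i.i.d.\ times of mean $\lmin^2$, whose law does not depend on $x$. Since $\lim N\lmin^2/t>\kappa$, the weak law of large numbers gives $P_x(|B_{\kappa t}|\le c't)\to1$ uniformly in $|x|\le ct$. Now let $h\uparrow1$.
\end{proof}

The remaining lemma is the core of the proof.

\begin{lemma}\label{lem:key}
For every $\delta\in(0,c^*)$ there is $b>0$ such that
\[
u(t,x)\ge be^{-2\delta t}\qquad\text{whenever }t\ge1\text{ and }|x|\le(c^*-\delta)t .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the barrier.}
Let $\lambda=\lambda^*+i\varepsilon$ and $c_\varepsilon=\varepsilon/\im\gamma(\lambda)$. As $\varepsilon\downarrow0$ we have $\gamma(\lambda)=\gamma(\lambda^*)+i\varepsilon\gamma'(\lambda^*)+O(\varepsilon^2)$. By \eqref{eq:critical}, $c_\varepsilon\to c^*$, and we can fix $\varepsilon>0$ with
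\begin{equation}\label{eq:eps}
c_\varepsilon>c^*-\delta,\qquad\big|\lambda^*+\beta-c_\varepsilon\re\gamma(\lambda)\big|<\delta .
\end{equation}
Write $e^{(\lambda+\beta-\delta)t}w_\lambda(|x|)=Ae^{-i\theta}$, where
\[
A(t,x)=e^{(\lambda^*+\beta-\delta)t-\re W_\lambda(|x|)},\qquad
\theta(t,x)=\im W_\lambda(|x|)-\varepsilon t .
\]
Consider the strip $S=\{(t,x):t\ge1,\ 0\le\theta\le\pi\}$. It avoids the root, where $\theta=-\varepsilon t<0$. On $S$ we have $\im W_\lambda(|x|)=\varepsilon t+O(1)$, and $\im\gamma(\lambda)>0$. So by \eqref{eq:ergodic}, $S$ is compact over bounded time intervals, and uniformly on $S$ as $t\to\infty$,
\[
\frac{|x|}t\to c_\varepsilon,\qquad
\frac{\ln A}t\to\lambda^*+\beta-\delta-c_\varepsilon\re\gamma(\lambda)\in(-2\delta,0).
\]
Hence there is a constant $C$ such that
\begin{equation}\label{eq:A}
C^{-1}e^{-2\delta t}\le A\le C\qquad\text{on }S .
\end{equation}
Since $u(1,\cdot)$ is continuous and positive, we can choose $a>0$ so small that $\psi=aA\sin\theta$ satisfies $\psi\le\delta/\beta$ on $S$, and $\psi\le u$ on $S\cap\{t=1\}$.

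\emph{Step 2: $u\ge\psi$ on $S$.}
Fix $(t,x)\in S$, and let $\tau$ be the first time $s\ge0$ at which $u\ge\psi$ at the point $(t-s,B_s)$. This inequality holds on the bottom of $S$, and on its sides, where $\psi=0$. So $\tau\le t-1$, and the path stays in $S$ up to time $\tau$. Before $\tau$ we have $u<\psi\le\delta/\beta$, so $\beta(1-u)\ge\beta-\delta$. Therefore \eqref{eq:FK} gives
\begin{align*}
u(t,x)&\ge E_x\big[e^{(\beta-\delta)\tau}\psi(t-\tau,B_\tau)\big]\\
&=-a\im\Big(e^{(\lambda+\beta-\delta)t}\,E_x\big[e^{-\lambda\tau}w_\lambda(|B_\tau|)\big]\Big)=\psi(t,x).
\end{align*}
The last equality is (B2), which applies by Proposition \ref{prop:w}.

\emph{Step 3: behind the strip.}
Let $D=\{(t,x):t\ge1,\ \theta\le\pi/2\}$, and let $\partial D$ be the part of $D$ where $\theta=\pi/2$ or $t=1$. Where $\theta=\pi/2$, Step 2 and \eqref{eq:A} give $u\ge aC^{-1}e^{-2\delta t}$. The set $D\cap\{t=1\}$ is compact. So $u\ge be^{-2\delta t}$ on $\partial D$ for some $b>0$. For $(t,x)\in D$, let $\tau$ be the time at which $(t-s,B_s)$ hits $\partial D$. Then \eqref{eq:FK} gives
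\[
u(t,x)\ge E_xu(t-\tau,B_\tau)\ge be^{-2\delta t}.
\]
Finally, for $|x|\le(c^*-\delta)t$, \eqref{eq:ergodic} and \eqref{eq:eps} show that
\[
\theta(t,x)\le\varepsilon t\Big(\frac{c^*-\delta}{c_\varepsilon}-1\Big)+o(t)<0\qquad\text{for large }t .
\]
So $D$ contains the region in the statement, apart from a bounded piece. On the closure of that piece $u$ has a positive minimum, and we decrease $b$ accordingly.
\end{proof}

\section{The variational formula and the slow down}\label{sec:formula}

For real $\lambda>0$, consider the matrices and row vectors
\[
M_n=\frac1{1+\zeta_n}
\begin{pmatrix}
e^{k\ell_n}&\zeta_ne^{k\ell_n}\\
\zeta_ne^{-k\ell_n}&e^{-k\ell_n}
\end{pmatrix},
\qquad
(L_N,R_N)=(1,1)\,M_{N-1}\cdots M_1 ,
\]
through which the speed is expressed in \cite{FHT}.

\begin{theorem}[formula for the speed]\label{thm:formula}
The limit $\xi_\lambda=\lim_{N\to\infty}L_N/R_N\in(1,\infty]$ exists for every $\lambda>0$. For $\beta>\beta_*$, the speed in Theorem \ref{thm:wave} is
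\begin{equation}\label{eq:variational}
c^*=\inf_{\lambda>0}\ \frac{\lambda+\beta}
{\sqrt{2\lambda}+\dfrac1{\bE\ell_0}\,\bE\ln\Big(1+\dfrac{1-e^{-2\sqrt{2\lambda}\,\ell_0}}{\xi_\lambda-1}\Big)} ,
\end{equation}
and it satisfies
\begin{equation}\label{eq:slow}
\sqrt{2\beta+m_+^2}-m_+\ \le\ c^*\ \le\ \sqrt{2\beta+m_-^2}-m_- .
\end{equation}
In particular $c^*\le\sqrt{2\beta}$, with equality if and only if $\T$ is almost surely a line.
\end{theorem}

\begin{proof}
The row vector $(1,r)M_n$ is proportional to $(1,\Phi_n(r))$. Hence $R_N/L_N=\Phi_1\circ\dots\circ\Phi_{N-1}(1)\to r_0$ by Lemma \ref{lem:r}, and $\xi_\lambda=1/r_0$. Now \eqref{eq:variational} follows from \eqref{eq:speed} and \eqref{eq:explicit}, since
\[
\frac{1-q_0r_0}{1-r_0}=1+\frac{1-q_0}{\xi_\lambda-1}.
\]
The bounds in \eqref{eq:explicit} give \eqref{eq:slow}, because for $m\ge0$,
\[
\inf_{k>0}\frac{k^2/2+\beta}{k+m}=\sqrt{2\beta+m^2}-m .
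\]
If $d_1=2$ almost surely, then $\T$ is a line and $m_-=m_+=0$, so $c^*=\sqrt{2\beta}$. Otherwise $m_->0$, so $c^*<\sqrt{2\beta}$.
\end{proof}

\begin{remark}[comparison with the original statement]\label{rem:compare}
The theorem in \cite{FHT} is phrased in terms of
\begin{gather*}
\mu(\eta)=\frac{\bE\ln E_{x_1}[e^{\eta T_0};\,T_0<\infty]}{\bE\ell_0},\qquad
\eta_c=\sup\{\eta:\mu(\eta)<\infty\}\ge0,\\
I(a)=\sup_{\eta\le\eta_c}\big(a\eta-\mu(\eta)\big).
\end{gather*}
It assumes $\beta>\beta_c=\max\{\eta_c,-\mu(0)/\mu'(0)\}$, with $\mu'(0)$ the derivative from the left, and it defines the speed as the solution of $cI(1/c)=\beta$.

Since $\mu(-\lambda)=-\gamma(\lambda)$, we have $\beta_c=\max\{\eta_c,\beta_*\}$. So Theorems \ref{thm:wave} and \ref{thm:formula} apply to every $\beta>\beta_c$. The two speeds also agree. Indeed, $\mu$ is convex by H\"older's inequality, and $\mu'(-\lambda^*)=1/c^*$ by \eqref{eq:critical}. The supremum defining $I(1/c^*)$ is therefore attained at $\eta=-\lambda^*$, and
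\[
c^*I(1/c^*)=c^*\gamma(\lambda^*)-\lambda^*=\beta .
\]
For $\beta>\eta_c$ there is no other solution. The function $I(a)-\beta a$ is then a supremum of affine functions of slope at most $\eta_c-\beta<0$, so it vanishes at most once.
\end{remark}

\end{document}
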